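\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hm}{\mathcal{H}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Skew}{Skew}

\title[Logarithmic losses at incompatible boundaries]{On Logarithmic Losses at
Incompatible Boundaries in Martensitic Phase Transformations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ginster, R\"uland, Tribuzio and Zwicknagl showed that planar, singularly
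perturbed multi-well energies are at least of order $\epsilon|\log\epsilon|$ if
the boundary data violate the Hadamard jump condition along an arc. We give a
short proof of this bound, which treats the geometrically nonlinear and the
linearized model at once. It rests on Taylor's formula along the two legs of a
right triangle whose hypotenuse is a chord of the boundary. The proof applies to
$C^1$ arcs and to unbounded sets of wells, and it gives the optimal threshold for
the oscillation of the boundary data. We also recover the dichotomy between
linear and logarithmic scaling for the linearized hexagonal-to-rhombic
transformation.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to give an elementary proof of the main lower bounds
of \cite{GRTZ}, namely Theorems 1 and 2 there. (We use the numbering of the arXiv
version.) These bounds quantify the Hadamard jump condition: if no variant of
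martensite can meet the austenite along some arc of the boundary, then the energy
exceeds the cost of a single interface by a logarithmic factor. We deduce both
from one statement, whose proof uses only one-dimensional calculus, Fubini's
theorem and mollification.

\subsection{The setting}

Throughout, $\Omega\subset\R^2$ is a bounded Lipschitz domain, $\epsilon>0$, and
matrices carry the Frobenius norm. For $w\in W^{1,2}(\Omega;\R^2)$ we denote by
$|D^2w|(\Omega)\in[0,\infty]$ the total variation of $\nabla w$. Boundary values
are understood as traces, and for $\tilde\Gamma\subset\p\Omega$ we write
$\osc_{\tilde\Gamma}(w)$ for the essential supremum of $|w(p)-w(q)|$ over
$p,q\in\tilde\Gamma$. The rotation by $\pi/2$ is denoted by $J$. We abbreviate
\[
\phi(\epsilon):=\min\{1,\epsilon(|\log\epsilon|+1)\}.
\]

\subsubsection{The two models}
In the geometrically nonlinear theory \cite{BJ87}, a deformation $u$ and a set of
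wells $\K\subset\R^{2\times2}$ determine the energy
\[
E_\epsilon(u):=\int_\Omega\dist^2(\nabla u,\K)\,dx+\epsilon|D^2u|(\Omega).
\]
Its linearized counterpart, for a displacement $v$ with strain
$e(v):=\frac12(\nabla v+\nabla v^t)$ and wells
$\tilde\K\subset\R^{2\times2}_{sym}$, is
\[
F_\epsilon(v):=\int_\Omega\dist^2(e(v),\tilde\K)\,dx+\epsilon|D^2v|(\Omega).
\]
The austenite corresponds to $u=id$ and to $v=0$, respectively.

\subsubsection{A common formulation}
For an arbitrary nonempty set $\W\subset\R^{2\times2}$ let
\[
G_\epsilon(w):=\int_\Omega\dist^2(\nabla w,\W)\,dx+\epsilon|D^2w|(\Omega).
\]
Since symmetric and skew-symmetric matrices are orthogonal to each other,
\begin{equation}\label{eq:dictionary}
E_\epsilon(u)=G_\epsilon(u-id)\ \text{ for }\W=\K-Id,\qquad
F_\epsilon(v)=G_\epsilon(v)\ \text{ for }\W=\tilde\K+\Skew(2).
\end{equation}
The second set is unbounded. An argument that never uses a bound on $\W$
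therefore covers both models.

\subsection{The lower bounds}

Our main result is the following.

\begin{thm}\label{thm:general}
Let $\Gamma\subset\p\Omega$ be nonempty, relatively open and of class $C^1$, with
unit tangent $\tau$. Let $0\le\delta<d$, and assume that
\begin{equation}\label{eq:incomp}
|A\tau(x)|\ge d\qquad\text{for all }A\in\W,\ x\in\Gamma.
\end{equation}
Then there is $c=c(\Omega,\Gamma,d,\delta)>0$ such that
$G_\epsilon(w)\ge c\,\phi(\epsilon)$ for all $\epsilon>0$ and all
$w\in W^{1,2}(\Omega;\R^2)$ with
\begin{equation}\label{eq:osc}
\osc_{\tilde\Gamma}(w)\le\delta\,\Hm(\tilde\Gamma)\qquad
\text{for all relatively open, connected }\tilde\Gamma\subset\Gamma.
\end{equation}
\end{thm}

For the two models this reads as follows.

\begin{thm}\label{thm:models}
Let $\Gamma$ and $\tau$ be as in Theorem \ref{thm:general}, and let
$0\le\delta<d$. There is $c=c(\Omega,\Gamma,d,\delta)>0$ such that for all
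$\epsilon>0$:
\begin{itemize}
\item[(a)] If $|K\tau-\tau|\ge d$ on $\Gamma$ for all $K\in\K$, then
$E_\epsilon(u)\ge c\,\phi(\epsilon)$ for every $u\in W^{1,2}(\Omega;\R^2)$ such
that $u-id$ satisfies \eqref{eq:osc}.
\item[(b)] If $|\tau\cdot K\tau|\ge d$ on $\Gamma$ for all $K\in\tilde\K$, then
$F_\epsilon(v)\ge c\,\phi(\epsilon)$ for every $v\in W^{1,2}(\Omega;\R^2)$
satisfying \eqref{eq:osc}.
\end{itemize}
\end{thm}

Theorems 1 and 2 of \cite{GRTZ} are the special cases of (a) and (b) in which
$\Gamma$ is of class $C^3$, the wells are compact, and $\delta=d/208$ or
$\delta=d/(64\cdot17\cdot9\cdot\sqrt2)$, respectively. The range $\delta<d$
cannot be enlarged. Indeed, if $\Gamma$ is a segment and $A\in\W$ satisfies
$|A\tau|=d$, then $w(x)=Ax$ has zero energy and satisfies \eqref{eq:osc} with
$\delta=d$.

Let us describe the idea of the proof. To a point $x$ at distance $t$ from
$\Gamma$ we attach a chord of $\Gamma$ of length comparable to $t$. The slope of
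$w$ along this chord is small by \eqref{eq:osc}, while the slope of every
$A\in\W$ is large by \eqref{eq:incomp}. So either $\nabla w(x)$ is far from $\W$,
or it predicts the slope along the chord badly. By a Hardy inequality, the
surface energy controls the error of this prediction with the weight
$\epsilon/t$. In effect, the point $x$ therefore costs $\min\{1,\epsilon/t\}$,
and integration in $t$ produces the logarithm.

\subsection{Selection of domains: The linearized hexagonal-to-rhombic
transformation}

Let $Q$ be the rotation by $2\pi/3$. The wells of this transformation, and the
normals of its flat austenite-martensite interfaces, are
\begin{align*}
\tilde\K_3&:=\big\{Q^j\operatorname{diag}(-1,1)\,Q^{-j}:\ j=0,1,2\big\},\\
\tilde{\mathcal N}&:=\{n\in S^1:\ Jn\cdot KJn=0\text{ for some }K\in\tilde\K_3\}
=\big\{\pm Q^j(e_1\pm e_2)/\sqrt2:\ j=0,1,2\big\}.
\end{align*}
We call a boundary point \emph{regular} if $\p\Omega$ is of class $C^1$ near it.
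The symbol $\sim$ denotes comparability with constants independent of $\epsilon$.
The next result contains \cite[Theorem 3]{GRTZ}.

\begin{thm}\label{thm:hex}
Let $\tilde\K=\tilde\K_3$.
\begin{itemize}
\item[(a)] If a relatively open set $\Gamma\subset\p\Omega$ contains a regular
point whose normal is not in $\tilde{\mathcal N}$, then
\[
\inf\{F_\epsilon(v):\ v\in W^{1,2}(\Omega;\R^2),\ v|_\Gamma=0\}\sim\phi(\epsilon).
\]
\item[(b)] For each $n\in\tilde{\mathcal N}$ there is an equilateral triangle
$\Omega$, one side of which has normal $n$, such that
\[
\inf\{F_\epsilon(v):\ v\in W^{1,2}_0(\Omega;\R^2)\}\sim\min\{\epsilon,1\}.
\]
\end{itemize}
\end{thm}

The constructions behind the upper bounds are known. We write them out in closed
form, so that the proof is self-contained.

\subsection{Selection of domains: Geometrically nonlinear transformations}

Given $\K$, the compatible normals are
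$\mathcal N:=\{n\in S^1:\ KJn=Jn\text{ for some }K\in\K\}$.

\begin{thm}\label{thm:nonlin}
Let $\K$ be compact with $Id\notin\K$, let $\Gamma\subset\p\Omega$ be relatively
open, and let $I(\epsilon)$ be the infimum of $E_\epsilon(u)$ over all
$u\in W^{1,2}(\Omega;\R^2)$ with $u|_\Gamma=id$.
\begin{itemize}
\item[(a)] If $\Gamma$ contains a regular point whose normal is not in
$\mathcal N$, then $I(\epsilon)\ge c\,\phi(\epsilon)$ for some $c>0$ independent
of $\epsilon$.
\item[(b)] If $\Gamma$ is not contained in a line, and if some admissible $u$
satisfies $\nabla u\in\K$ a.e.\ and $|D^2u|(\Omega)<\infty$, then
$I(\epsilon)\sim\min\{\epsilon,1\}$.
\end{itemize}
\end{thm}

For the square-to-oblique and hexagonal-to-oblique wells this gives both lower
bounds of \cite[Theorem 4]{GRTZ}. Deformations as in (b) were constructed on
polygonal rings in \cite{CKZ17,CDPRZZ20}.

\begin{rmk}
The upper bounds in \cite[Theorem 4]{GRTZ} are obtained there by reference to
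these constructions, and we do not reprove them. In particular, we make no claim
that Theorem \ref{thm:nonlin}(a) is sharp. The nonlinear rings enclose a core of
austenite and in general cannot be iterated within the same wells
\cite{CDPRZZ20}, so the covering argument of Section \ref{sec:appl} does not
carry over directly.
\end{rmk}

\subsection{Comparison with earlier work}

Scaling laws for martensitic microstructures go back to Kohn and M\"uller
\cite{KM94}. Logarithmic laws caused by incompatible boundary data were proved
for scalar models by Ginster and Zwicknagl \cite{GZ23,GZ24}; see also \cite{G25}.
The influence of the domain on the exponent in a two-variant problem is studied
in \cite{CM26}.

The only proof of the lower bounds of \cite{GRTZ} known to us is the original
one, which builds on \cite{GZ23,GZ24}. It first treats a square, once for each
model, by selecting a good interval in each slice and distinguishing several
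cases on it. Curved boundaries are then flattened by normal coordinates. Since
this does not preserve the symmetrized gradient, the linearized model requires
Korn's inequality, a second slicing argument with error terms, and a dyadic
summation. None of these steps occurs below. The density
$\min\{1,\epsilon/t\}$, however, already appears in \cite{GRTZ}, as a bound for
the energy of slices.

Our tool comes from the theory of the space $W^{2,1}$. The one-dimensional
inequality \eqref{eq:1d} is due to Castro and Wang \cite{CW10}. Castro, D\'avila
and Wang \cite{CDW13} extended it to $W^{2,1}_0$ on smooth domains, and the idea
of reaching a tangential derivative through two transversal directions is taken
from their work. A similar cancellation underlies Uspenski\u\i's theorem that
$W^{2,1}$ functions have traces in $B^1_{1,1}$, see \cite{MR15}. What we add is a
formulation in terms of chords (Lemma \ref{lem:hardy}), which needs neither a
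flattening nor a boundary condition, and the observation that it implies the
lower bounds through a pointwise inequality.

\subsection{Outline}
Section \ref{sec:lower} contains the complete proofs of Theorems
\ref{thm:general} and \ref{thm:models}. The applications, Theorems \ref{thm:hex}
and \ref{thm:nonlin}, are proved in Section \ref{sec:appl}.

\section{Proof of the logarithmic lower bound}\label{sec:lower}

We first attach a chord of $\Gamma$ to each point of a small region and prove a
Hardy inequality for these chords. We then deduce Theorems \ref{thm:general} and
\ref{thm:models}.

\subsection{A Hardy inequality for chords}

Fix $\kappa>1$ with $m:=d-\kappa\delta>0$. Choose orthonormal coordinates in
which $0\in\Gamma$ and the inner normal at $0$ is $(1,1)/\sqrt2$. In a small open
box $U$ around $0$, the set $\Omega$ is then given by $x_2>h(x_1)$, where $h$ is
of class $C^1$, $h(0)=0$ and $h'\le-\frac12$. For $a>0$ let
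\[
\gamma:=\{(s,h(s)):\ 0<s<a\},\qquad T:=\{x:\ 0<x_1<a,\ h(x_1)<x_2<0\}.
\]
We fix $a$ so small that $\gamma\subset\Gamma$, that $\overline T\subset U$, and
that every subarc of $\gamma$ is at most $\kappa$ times as long as its chord. The
last requirement can be met because $h'$ is continuous.

From $x\in T$ we move to the left and downwards until we meet $\gamma$, at the
points
\[
p=p(x):=(h^{-1}(x_2),x_2),\qquad q=q(x):=(x_1,h(x_1)).
\]
The triangle $pxq$ has a right angle at $x$, and $h'\le-\frac12$ gives
$|x-p|\le2|x-q|$. Hence its hypotenuse $\ell=\ell(x):=|p-q|$ satisfies
\begin{equation}\label{eq:legs}
\max\{|x-p|,|x-q|\}\le\ell\le3\,(x_2-h(x_1)).
\end{equation}
Note that $p$ depends only on $x_2$ and $q$ only on $x_1$, each through a regular
$C^1$ parametrization of $\gamma$. So a property that holds for a.e.\ pair in
$\gamma\times\gamma$ holds at $(p(x),q(x))$ for a.e.\ $x\in T$.

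\begin{lem}\label{lem:hardy}
For $w\in W^{1,1}(\Omega;\R^2)$ and a.e.\ $x\in T$ set
\[
H(x):=\frac{|w(p)-w(q)-\nabla w(x)(p-q)|}{\ell^2}.
\]
Then $\int_TH\,dx\le2|D^2w|(\Omega)$.
\end{lem}

\begin{proof}
\emph{Step 1: Smooth functions.} For $f\in C^2([0,L];\R^2)$ we have
$f(0)-f(t)+tf'(t)=\int_0^tsf''(s)\,ds$. By Fubini's theorem,
\begin{equation}\label{eq:1d}
\int_0^L\frac{|f(0)-f(t)+tf'(t)|}{t^2}\,dt
\le\int_0^Ls|f''(s)|\int_s^\infty\frac{dt}{t^2}\,ds=\int_0^L|f''(s)|\,ds.
\end{equation}
Let $w$ be smooth near $\overline T$, and let
$\rho(x,y):=w(y)-w(x)-\nabla w(x)(y-x)$. The numerator of $H$ equals
$|\rho(x,p)-\rho(x,q)|$, so \eqref{eq:legs} yields
\[
H(x)\le\frac{|\rho(x,p)|}{|x-p|^2}+\frac{|\rho(x,q)|}{|x-q|^2}.
\]
Each horizontal section of $T$ is a segment starting at a fixed point $p$. On it,
the first term is the integrand on the left of \eqref{eq:1d} for
$f(t)=w(p+te_1)$. The same holds for the second term on the vertical sections,
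with $f(t)=w(q+te_2)$. Therefore
\[
\int_TH\,dx\le\int_T|\p_1^2w|+|\p_2^2w|\,dx\le2\int_T|D^2w|\,dx.
\]

\emph{Step 2: Approximation.} Assume $|D^2w|(\Omega)<\infty$. Take
$\psi\in C_c^\infty((0,1)^2)$ with $\psi\ge0$ and $\int\psi=1$, and set
$w_\eta(x):=\int\psi(y)\,w(x+\eta y)\,dy$. Since $h$ is decreasing,
$\overline T+\eta\operatorname{supp}\psi$ is a compact subset of $\Omega$ for
small $\eta>0$. Thus $w_\eta$ is smooth near $\overline T$ and
$\int_T|D^2w_\eta|\,dx\le|D^2w|(\Omega)$. Moreover, $w_\eta\to w$ in $W^{1,1}(T)$
as $\eta\to0$. As $T$ is a Lipschitz domain, the traces converge in
$L^1(\gamma)$. Along a sequence we thus have $\nabla w_\eta\to\nabla w$ a.e.\ in
$T$ and $w_\eta\to w$ a.e.\ on $\gamma$. The claim follows from Step 1 and
Fatou's lemma.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:general} and \ref{thm:models}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
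Apply \eqref{eq:osc} to the countably many subarcs of $\gamma$ whose endpoints
have rational abscissae, and let these shrink to the arc between two given
points. By the choice of $a$, this shows that
\[
|w(p)-w(q)|\le\kappa\delta\,\ell\qquad\text{for a.e.\ }x\in T.
\]
By the mean value theorem, $p-q$ is parallel to the tangent at some point of
$\gamma$. Hence \eqref{eq:incomp} gives, for a.e.\ $x\in T$ and every $A\in\W$,
\[
d\,\ell\le|A(p-q)|\le|A-\nabla w(x)|\,\ell+\ell^2H(x)+\kappa\delta\,\ell.
\]
In other words,
\[
m\le\dist(\nabla w,\W)+\ell H\qquad\text{a.e.\ in }T.
\]
At least one of the two summands is at least $m/2$, and so
\[
\dist^2(\nabla w,\W)+\frac\epsilon2H
\ge\frac m4\min\Big\{m,\frac\epsilon\ell\Big\}
\ge\frac m4\,\frac{\epsilon}{\ell+\epsilon/m}\qquad\text{a.e.\ in }T.
\]
By Lemma \ref{lem:hardy}, the integral of the left-hand side over $T$ is at most
$G_\epsilon(w)$. For $x_1\in(a/2,a)$, the vertical section of $T$ has length at
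least $a/4$. With $t=x_2-h(x_1)$ and \eqref{eq:legs} we obtain
\[
G_\epsilon(w)\ge\frac m4\cdot\frac a2\int_0^{a/4}\frac{\epsilon\,dt}{3t+\epsilon/m}
=\frac{am}{24}\,\epsilon\log\Big(1+\frac{3am}{4\epsilon}\Big).
\]
The quotient of the right-hand side by $\phi(\epsilon)$ is continuous and
positive on $(0,\infty)$, and it has positive limits at $0$ and at $\infty$. It
is therefore bounded below by a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
We apply Theorem \ref{thm:general} to the two sets $\W$ in
\eqref{eq:dictionary}. In case (a), condition \eqref{eq:incomp} is the
hypothesis. In case (b), it follows from
\[
|(K+S)\tau|\ge|\tau\cdot(K+S)\tau|=|\tau\cdot K\tau|\ge d
\qquad\text{for }K\in\tilde\K,\ S\in\Skew(2).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:hex} and \ref{thm:nonlin}}\label{sec:appl}

In this section $c$ and $C$ denote positive constants that are independent of
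$\epsilon$ and of the competitor. Both parts (b) rely on the following standard
consequence of Poincar\'e's inequality.

\begin{lem}\label{lem:linear}
Assume that $b:=\dist(0,\W)>0$ and that $\Gamma\subset\p\Omega$ is relatively
open and not contained in a line. Then $G_\epsilon(w)\ge c\min\{\epsilon,1\}$ for
all $w\in W^{1,2}(\Omega;\R^2)$ with $w|_\Gamma=0$.
\end{lem}

\begin{proof}
Poincar\'e's inequality, applied to $\nabla w$ and then to $w$, gives an affine
map $P$ with $\|w-P\|_{W^{1,1}(\Omega)}\le C|D^2w|(\Omega)$. By the trace
inequality, $\|P\|_{L^1(\Gamma)}\le C|D^2w|(\Omega)$. Since
$\|\cdot\|_{L^1(\Gamma)}$ is a norm on the affine maps, it follows that
$\|\nabla w\|_{L^1(\Omega)}\le C|D^2w|(\Omega)$. It remains to note that at a.e.\
point $|\nabla w|\ge b/2$ or $\dist(\nabla w,\W)\ge b/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hex}}

We begin with the star-shaped microstructure known from \cite{RZZ20,CDPRZZ20}.
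Fix $n\in\tilde{\mathcal N}$ and put $n_j:=Q^jn$, with indices modulo $3$. The
set
\[
\Delta:=\{x:\ x\cdot n_j<\tfrac12\text{ for }j=0,1,2\}
\]
is the equilateral triangle with vertices $-n_j$.

\begin{lem}\label{lem:star}
There is $V\in W^{1,2}(\R^2;\R^2)$ with $V=0$ outside $\Delta$,
$e(V)\in\tilde\K_3$ a.e.\ in $\Delta$, and $|D^2V|(\R^2)<\infty$.
\end{lem}

\begin{proof}
Let $r:=2-\sqrt3<\frac12$. The triangle $-r\Delta$ has vertices $rn_j$. Up to a
null set, the ring $R:=\Delta\setminus(-r\Delta)$ is tiled by the six triangles
\[
A_j:=\conv\{rn_j,-n_{j+1},-n_{j+2}\},\qquad
B_j:=\conv\{-n_j,rn_{j+1},rn_{j+2}\}.
\]
Set $v:=0$ outside $\Delta$, and
\[
v(x):=\begin{cases}
(1-2x\cdot n_j)\,Jn_j&\text{in }A_j,\\
\sqrt3\,Jx-(r+2x\cdot n_j)\,Jn_j&\text{in }B_j,\\
\sqrt3\,Jx&\text{in }-r\Delta.
\end{cases}
\]
We have $n_j\cdot n_{j\pm1}=-\frac12$, $1-2r=\sqrt3\,r$ and $2-r=\sqrt3$. Hence
each formula takes the value $0$ at the outer vertices of its triangle and the
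value $\sqrt3\,Jx$ at the inner ones. So $v$ is continuous and piecewise affine.
Its strain vanishes outside $R$, and on $A_j\cup B_j$ it equals
\[
Q^jSQ^{-j},\qquad\text{where }S:=-(Jn\otimes n+n\otimes Jn).
\]
Choose $K\in\tilde\K_3$ with $Jn\cdot KJn=0$. As $K$ is symmetric with
eigenvalues $\pm1$, writing it in the basis $(n,Jn)$ shows that $K=\pm S$. After
replacing $v$ by $-v$ if necessary, we thus have $e(v)\in\tilde\K_3$ a.e.\ in
$R$. Now define
\[
V(x):=\sum_{k\ge0}(-r)^k\,v\big((-r)^{-k}x\big).
\]
The $W^{1,2}$ norm of the $k$-th term and the total variation of its gradient are
at most $Cr^k$. Its strain lies in $\tilde\K_3$ on $(-r)^kR$ and vanishes
elsewhere. Since the rings $(-r)^kR$ tile $\Delta$ up to a null set, $V$ has the
required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hex}]
\emph{Step 1: Part (b).} Take $\Omega=\Delta$. The competitors $V$ and $0$ give
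the upper bound. The lower bound is Lemma \ref{lem:linear} with
$\W=\tilde\K_3+\Skew(2)$ and $\Gamma=\p\Omega$.

\emph{Step 2: The lower bound in (a).} At the given regular point,
$\tau\cdot K\tau\ne0$ for all $K\in\tilde\K_3$. By continuity, Theorem
\ref{thm:models}(b) applies on a small arc around this point, with some $d>0$ and
with $\delta=0$.

\emph{Step 3: The upper bound in (a).} For $\epsilon\ge1$ we take $v=0$. For
$\epsilon<1$ we use a dyadic covering, as in \cite{GRTZ,RZZ20}. Let
$\mathcal T_k$, $k\ge0$, be nested tilings of the plane by translates of
$\pm2^{-k}\Delta$. Let $\mathcal F_k$ consist of those tiles of $\mathcal T_k$
that are contained in $\Omega$ but in no tile of
$\mathcal F_0,\dots,\mathcal F_{k-1}$. Since $\Omega$ is Lipschitz,
\[
|\{x\in\Omega:\ \dist(x,\p\Omega)\le t\}|\le Ct\qquad\text{for all }t>0.
\]
The tiles of $\mathcal F_k$ lie within distance $C2^{-k}$ of $\p\Omega$, because
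for $k\ge1$ their parents are not contained in $\Omega$. Hence
$\#\mathcal F_k\le C2^k$. Similarly, the part of $\Omega$ not covered by
$\mathcal F_0,\dots,\mathcal F_N$ has area at most $C2^{-N}$.

Let $v_N\in W^{1,2}_0(\Omega;\R^2)$ be the sum of the functions
$\lambda V((x-z)/\lambda)$ over all tiles $z+\lambda\Delta$ in
$\mathcal F_0\cup\dots\cup\mathcal F_N$. Then $e(v_N)\in\tilde\K_3$ a.e.\ on
these tiles, and $v_N=0$ elsewhere. Each tile contributes at most
$|\lambda|\,|D^2V|(\R^2)$ to the total variation of $\nabla v_N$. Consequently,
\[
F_\epsilon(v_N)\le C2^{-N}+C\epsilon\sum_{k=0}^N2^k\,2^{-k}
=C\big(2^{-N}+\epsilon(N+1)\big),
\]
and $N=\lceil\log_2(1/\epsilon)\rceil$ gives
$F_\epsilon(v_N)\le C\phi(\epsilon)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonlin}}

\begin{proof}
In case (a), we have $K\tau\ne\tau$ at the given point for all $K\in\K$. Since
$\K$ is compact and $\tau$ is continuous, Theorem \ref{thm:models}(a) applies on
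a small arc around this point, with some $d>0$ and with $\delta=0$. In case (b),
the given deformation and $id$ yield the upper bound, and Lemma \ref{lem:linear}
with $\W=\K-Id$ yields the lower bound.
\end{proof}

\end{document}
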